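\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\cst}{\textit{C}*}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title{Gram matrices and strong pure infiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirchberg and Sierakowski proved that a \cst-algebra is strongly purely
infinite if it contains a filling family with the matrix diagonalization
property. We give a short direct proof, in which one Gram matrix is
diagonalized and the resulting elements are added up. It uses only
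elementary \cst-algebra theory, and no earlier result on pure
infiniteness. We also give a shorter proof of their application to minimal
tensor products with an exact \cst-algebra, which needs no
Weyl--von Neumann type theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Strong pure infiniteness was introduced by Kirchberg and R{\o}rdam
\cite{KR} as an intrinsic counterpart of $\mathcal{O}_\infty$-absorption,
the regularity property behind the classification of non-simple nuclear
purely infinite \cst-algebras. It is a condition on all pairs of positive
elements. Kirchberg and Sierakowski \cite{KS} showed that it can be tested
on a much smaller family, and their criterion has been applied to crossed
products and groupoid algebras in \cite{BCS,KM2,KScross}. This paper gives
a simpler proof of the criterion.

After fixing notation in Section \ref{sec:prelim}, we recall in Section
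\ref{sec:spi} the definition of strong pure infiniteness and its
formulation in terms of right ideals. In Section \ref{sec:fill} we prove
the main theorem of \cite{KS}, for arbitrary \cst-algebras and arbitrary
families.

\begin{thm}[{\cite[thm.~1.1]{KS}}]\label{thm:main}
Let $A$ be a \cst-algebra. If some filling family $\cF\subseteq A_+$
(Def.~\ref{def:fill}) has the diagonalization property in $A$
(Def.~\ref{def:diag}), then $A$ is strongly purely infinite.
\end{thm}

The proof in \cite{KS} carries the diagonalization property from $\cF$ to
$A_+$ in three stages. It passes to Murray--von Neumann equivalent elements
by polar decompositions in $A^{**}$, then to sums of these by
\cite[lem.~5.9]{KR}, and then to arbitrary positive elements by an argument
with cut-downs \cite[lem.~4.9, lem.~4.10]{KS}. We omit all three stages.
The filling property supplies elements $z_i$ of the two right ideals in
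question with $z_i^*z_i\in\cF$. The hypothesis applies directly to their
Gram matrix $[z_i^*z_k]$, and two sums of the form $\sum z_is_ix_i$ solve
the problem. The only preparation is Lemma \ref{lem:fill}, an approximate
form of \cite[lem.~4.1]{KS}.

In Sections \ref{sec:diag} and \ref{sec:tensor} we turn to the first
application in \cite{KS}.

\begin{thm}[{\cite[thm.~1.3]{KS}}]\label{thm:tensor}
Let $A$ and $B$ be \cst-algebras. If one of them is exact, and one of them
(possibly the same) is strongly purely infinite, then $A\ot_{\min}B$ is
strongly purely infinite.
\end{thm}

As in \cite{KS}, we apply Theorem \ref{thm:main} to the positive elementary
tensors. Their diagonalization property is obtained in \cite{KS} from the
controlled inductions \cite[lem.~5.2, lem.~5.5]{KS} and from the proof of
\cite[cor.~7.22]{KR}, which rests on a generalized Weyl--von Neumann
theorem. We derive it from the definition of strong pure infiniteness by
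passing to smaller and smaller right ideals. That the family is filling is
due to Blanchard and Kirchberg \cite{BK}. The application to endomorphism
crossed products \cite[thm.~1.4]{KS} is not treated here.

A recent preprint \cite{OAI} proves that every purely infinite
\cst-algebra is strongly purely infinite. This reduces both theorems to
their purely infinite versions, at the cost of a much longer argument. We
do not use it.

\section{Notation and preliminaries}\label{sec:prelim}

No \cst-algebra is assumed to be unital or separable. We write $A_+$ for
the positive cone of $A$, put $\tilde A:=A+\C1\subseteq A^{**}$, and put
$|x|:=(x^*x)^{1/2}$. The Kronecker symbol is $\delta_{ik}$, and $\ot$ is
the minimal tensor product. For $x\in A$ let
\[
R(x):=\overline{xA}
\]
be the closed right ideal generated by $x$. The following facts are
standard.

\begin{rems}\label{rems:standard}
(i) We have $x\in R(x)=R(xx^*)=R(|x^*|)$. In particular, if $a\in A_+$ and
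$zz^*\in\overline{aAa}$, then $z\in R(a)$.
\smallskip

\noindent
(ii) \emph{If $b\in A_+$ lies in the closed ideal generated by a set
$Z\subseteq A$, then $b$ is a norm limit of finite sums
$\sum_i x_i^*z_i^*z_ix_i$ with $z_i\in Z$ and $x_i\in A$.}

Indeed, $b^{1/2}$ is a limit of finite sums $w=\sum_i y_iz_ix_i$, so it is
enough to approximate $w^*w$. We have
$w^*w\le e:=\|\sum_i y_iy_i^*\|\cdot\sum_i x_i^*z_i^*z_ix_i$.
For $\eta>0$ let $d:=(e+\eta)^{-1/2}|w|\in A$. Then $\|d\|\le1$, the
element $d^*ed$ is a sum of the required form, and
$w^*w-d^*ed=\eta\,d^*d$ has norm at most $\eta$.
\end{rems}

\section{Strong pure infiniteness and right ideals}\label{sec:spi}

We use the same definition as \cite[def.~3.1]{KS}.

\begin{definition}\label{def:spi}
A \cst-algebra $A$ is \emph{strongly purely infinite} if for all
$a_1,a_2\in A_+$ and $\eps>0$ there are $t_1,t_2\in A$ with
\[
\|t_1^*a_1^2t_1-a_1^2\|<\eps,\qquad
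\|t_2^*a_2^2t_2-a_2^2\|<\eps,\qquad
\|t_1^*a_1a_2t_2\|<\eps .
\]
\end{definition}

\begin{rem}\label{rem:right}
These inequalities involve only the products $u_j=a_jt_j$, and they are
strict. Since $a_jA$ is dense in $R(a_j)$, they can be solved if and only
if there are $u_1\in R(a_1)$ and $u_2\in R(a_2)$ with
\begin{equation}\label{eq:right}
\|u_j^*u_l-\delta_{jl}\,a_j^2\|<\eps\qquad(j,l\in\{1,2\}).
\end{equation}
This is essentially the notion of a \emph{separated} pair of
Kwa\'sniewski and Meyer \cite[def.~5.1]{KM1}; see also
\cite[rem.~5.10]{KR}.
\end{rem}

\section{Filling families and Gram matrices}\label{sec:fill}

We recall the two hypotheses of Theorem \ref{thm:main} from
\cite[def.~4.2, def.~4.7]{KS}. Filling families are defined there by two
equivalent conditions. We need only the second, which we write with $z$
and $z^*$ interchanged.

\begin{definition}\label{def:fill}
A set $\cF\subseteq A_+$ is a \emph{filling family} for $A$ if, whenever
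$D\subseteq A$ is a hereditary \cst-subalgebra and $I$ is a primitive ideal
with $D\not\subseteq I$, there is $z\in A$ with $zz^*\in D$ and
$z^*z\in\cF\setminus I$.
\end{definition}

\begin{definition}\label{def:diag}
A set $\cF\subseteq A_+$ has the \emph{diagonalization property} in $A$ if,
for every $n$, every positive matrix $[c_{ik}]\in M_n(A)$ with diagonal
entries in $\cF$, and every $\eps>0$, there are $s_1,\dots,s_n\in A$ with
\[
\|s_i^*c_{ik}s_k-\delta_{ik}\,c_{ii}\|<\eps\qquad(1\le i,k\le n).
\]
\end{definition}

\begin{lem}\label{lem:fill}
Let $\cF$ be a filling family for $A$ and let $a\in A_+$. Then $a^2$ is a
norm limit of finite sums $\sum_i x_i^*z_i^*z_ix_i$ with $x_i\in A$,
$z_i\in R(a)$ and $z_i^*z_i\in\cF$.
\end{lem}

\begin{proof}
Let $J$ be the closed ideal generated by
$Z:=\{z\in R(a): z^*z\in\cF\}$. If $a\notin J$, then some primitive ideal
$I\supseteq J$ does not contain $a$. Definition \ref{def:fill} with
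$D=\overline{aAa}$ and Remark \ref{rems:standard}(i) then give $z\in Z$
with $z^*z\notin I$, which contradicts $Z\subseteq I$. So $a^2\in J$, and
Remark \ref{rems:standard}(ii) applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $a_1,a_2\in A_+$ and $\eps>0$. By Lemma \ref{lem:fill} there are
disjoint finite index sets $N_1,N_2$ and, for $i\in N_j$, elements
$x_i\in A$ and $z_i\in R(a_j)$ with $z_i^*z_i\in\cF$, such that
\[
b_j:=\sum_{i\in N_j}x_i^*z_i^*z_ix_i
\quad\text{satisfies}\quad \|b_j-a_j^2\|<\eps/2\qquad(j=1,2).
\]
Put $N:=N_1\cup N_2$ and $M:=1+\sum_{i\in N}\|x_i\|$. The Gram matrix
$[z_i^*z_k]_{i,k\in N}$ is positive and its diagonal entries lie in $\cF$.
Hence there are $s_i\in A$ with
\[
\|s_i^*z_i^*z_ks_k-\delta_{ik}\,z_i^*z_i\|<\eps/(2M^2)\qquad(i,k\in N).
\]
Define
\[
u_j:=\sum_{i\in N_j}z_is_ix_i\ \in R(a_j).
\]
For $j,l\in\{1,2\}$ the element
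\[
u_j^*u_l-\delta_{jl}\,b_j
=\sum_{i\in N_j}\sum_{k\in N_l}
x_i^*\bigl(s_i^*z_i^*z_ks_k-\delta_{ik}\,z_i^*z_i\bigr)x_k
\]
has norm less than $\eps/2$. Thus \eqref{eq:right} holds.
\end{proof}

\begin{rem}
No bound on the $s_i$ is needed. The $x_i$ are fixed before the $s_i$ are
chosen, and $u_j$ is approximated by an element $a_jt_j$ only afterwards.
\end{rem}

\section{Diagonalization of elementary tensors}\label{sec:diag}

For $y\in A$ let $p(y)\in A^{**}$ be the support projection of $yy^*$, so
that $p(y)y=y$. If $y\in R(x)$, then $R(y)\subseteq R(x)$ and
$p(y)\le p(x)$. An upper bound for $\|p(y_1)\,c\,p(y_2)\|$ therefore
survives when each $y_j$ is replaced by any element of $R(y_j)$. This
allows us to impose finitely many such bounds one after another, with no
control on coefficients. Norms of this kind are also iterated in
\cite{OAI}, for a different purpose.

\begin{lem}\label{lem:angle}
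Let $A$ be strongly purely infinite, let $x_1,\dots,x_n\in A$, let
$X\subseteq A$ be finite, and let $\eps>0$. Then there are $y_j\in R(x_j)$
such that
\[
\|y_j^*y_j-x_j^*x_j\|<\eps\quad\text{and}\quad
\|p(y_i)\,c\,p(y_j)\|<\eps
\]
for all $j$, all $i\ne j$ and all $c\in X$.
\end{lem}

\begin{proof}
Every element of $A$ is a linear combination of unitaries of $\tilde A$.
After decreasing $\eps$, it suffices to prove the statement with $X$ a
finite set of such unitaries. We treat the finitely many triples $(i,j,w)$
with $i\ne j$ and $w\in X$ in turn, each time replacing the current $i$-th
and $j$-th elements by new ones. The errors in the first inequality add up,
and the second inequality persists once it has been achieved. So it is
enough to consider two elements $x_1,x_2$ and the single product
$p(y_1)\,w\,p(y_2)$. Since $R(wx_2)=wR(x_2)$, $p(wy)=wp(y)w^*$ and
$|wy|=|y|$, we may replace $x_2$ by $wx_2$ and assume that $w=1$.

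Put $\gamma:=\eps/3$ and $a_j:=|x_j^*|$. The contraction
$v_j:=x_j(x_j^*x_j+\gamma)^{-1/2}\in A$ satisfies
$\|v_j^*a_j^2v_j-x_j^*x_j\|\le\gamma$. Choose $t_1,t_2$ as in Definition
\ref{def:spi} with tolerance $\min(\gamma,\eps\gamma)$. Then the elements
$u_j:=a_jt_jv_j\in R(x_j)$ satisfy
\[
\|u_j^*u_j-x_j^*x_j\|<2\gamma\quad\text{and}\quad
\|u_1^*u_2\|<\eps\gamma .
\]
Let $h(t):=((t-\gamma)_+/t)^{1/2}$, with $h(0):=0$, and put
$y_j:=u_j\,h(u_j^*u_j)\in R(x_j)$. Then
\[
y_j^*y_j=(u_j^*u_j-\gamma)_+\quad\text{and}\quad
y_jy_j^*=(u_ju_j^*-\gamma)_+ .
\]
The first identity gives $\|y_j^*y_j-x_j^*x_j\|<\eps$. The second gives
$\gamma\,p(y_j)\le u_ju_j^*$, and so
\[
\gamma\,\|p(y_1)p(y_2)\|\le\gamma^{1/2}\|u_1^*\,p(y_2)\|
\le\|u_1^*u_2\|<\eps\gamma .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:tensordiag}
If $A$ is strongly purely infinite and $B$ is any \cst-algebra, then
$\{a\ot b: a\in A_+,\ b\in B_+\}$ has the diagonalization property in
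$A\ot B$.
\end{lem}

\begin{proof}
Let $[c_{ij}]\in M_n(A\ot B)$ have diagonal entries $a_j\ot b_j$ with
$a_j\in A_+$ and $b_j\in B_+$, and let $\eps>0$. Using an approximate unit
of $B$, choose a positive contraction $e\in B$ and $\gamma\in(0,1)$ such
that, for all $j$,
\begin{equation}\label{eq:choice}
\|a'\ot eb_je-a_j\ot b_j\|<\eps
\quad\text{whenever}\quad \|a'-a_j\|<2\gamma .
\end{equation}
Let $g$ be a continuous non-negative function on $[0,\infty)$ with $g(0)=0$
and $g(t)=t^{-1/2}$ for $t\ge\gamma$. Put $g_j:=g(a_j)$ and
$x_j:=(a_j-\gamma)_+^{1/2}$. Then $g_ja_jg_jy=y$ for all $y\in R(x_j)$.

Let $K:=1+\max_j\|a_j\|$. For $i\ne j$, approximate
$c_{ij}':=(g_i\ot e)c_{ij}(g_j\ot e)$ within $\eps/(2K)$ by a finite sum
$\sum_k d_{ijk}\ot f_{ijk}$. Choose $\eta\in(0,\gamma)$ with
$K\eta\sum_k\|f_{ijk}\|<\eps/2$ for all $i\ne j$. Lemma \ref{lem:angle},
with tolerance $\eta$ and with $X$ the set of all $d_{ijk}$, gives
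$y_j\in R(x_j)$ such that
\[
\|y_j^*y_j-a_j\|<2\gamma,\qquad \|y_j\|^2\le K,\qquad
\|y_i^*d_{ijk}y_j\|\le K\eta\quad(i\ne j).
\]
Put $s_j:=g_jy_j\ot e$. Then $s_j^*c_{jj}s_j=y_j^*y_j\ot eb_je$, which is
within $\eps$ of $c_{jj}$ by \eqref{eq:choice}. For $i\ne j$ we have
\[
\|s_i^*c_{ij}s_j\|=\|(y_i\ot1)^*c_{ij}'(y_j\ot1)\|
\le K\cdot\frac{\eps}{2K}+K\eta\sum_k\|f_{ijk}\|<\eps .\qedhere
\]
\end{proof}

\begin{rem}
The case $B=\C$ recovers the fact that $A_+$ has the diagonalization
property in every strongly purely infinite $A$
\cite[lem.~5.7, rem.~5.10]{KR}. So the conclusion of Theorem \ref{thm:main}
also holds for the original definition in \cite{KR}, which asks for the
diagonalization of all positive $2\times2$ matrices. Since $A_+$ is always
filling, the converse of Theorem \ref{thm:main} holds as well.
\end{rem}

\section{Strong pure infiniteness of tensor products}\label{sec:tensor}

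It remains to see that the positive elementary tensors are filling. This is
Kirchberg's slice lemma in the refined form \cite[lem.~2.18]{BK}, combined
with the ideal structure of tensor products with an exact factor
(cf.~\cite[lem.~6.2]{KS}). For completeness we include the usual excision
argument. It uses three published facts, none of which involves pure
infiniteness.

\begin{itemize}
\item[(a)] Let $A$ or $B$ be exact, let $I$ be a closed ideal of $A\ot B$,
and let $d\in(A\ot B)_+\setminus I$. Then there are pure states $\varphi$
on $A$ and $\psi$ on $B$ with $(\varphi\ot\psi)(I)=\{0\}$ and
$(\varphi\ot\psi)(d)>0$ \cite[prop.~2.16, prop.~2.17]{BK}.
\item[(b)] For every pure state $\varphi$ on a \cst-algebra $A$ there is a
net of positive contractions $e_\lambda\in A$ with $\varphi(e_\lambda)=1$
and $\|e_\lambda xe_\lambda-\varphi(x)e_\lambda^2\|\to0$ for all $x\in A$
\cite[prop.~2.2]{AAP}.
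\item[(c)] If $x,y$ are positive elements of a \cst-algebra and
$\|x-y\|<\eps$, then $(y-\eps)_+=r^*xr$ for some $r$ in that algebra
\cite[lem.~2.2]{KR}.
\end{itemize}

\begin{lem}\label{lem:tensorfill}
If $A$ or $B$ is exact, then $\{a\ot b: a\in A_+,\ b\in B_+\}$ is a filling
family for $A\ot B$.
\end{lem}

\begin{proof}
Let $D$ and $I$ be as in Definition \ref{def:fill}, and take
$d\in D_+\setminus I$. Choose $\varphi$ and $\psi$ by (a), and scale $d$ so
that $(\varphi\ot\psi)(d)=1$. Approximate $d$ by a finite sum of elementary
tensors and apply (b) to both states. This gives positive contractions
$e\in A$ and $f\in B$ with $\varphi(e)=\psi(f)=1$ such that $m:=e\ot f$
satisfies $\|mdm-m^2\|<\frac12$. By (c) there is $r\in A\ot B$ with
$r^*mdmr=(m^2-\frac12)_+$.

Put $a:=(e-\frac9{10})_+$ and $b:=(f-\frac9{10})_+$. View $m$ and $a\ot b$
as functions on the spectrum of the commutative algebra
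$C^*(e)\ot C^*(f)$. Wherever $a\ot b\ne0$ we have
$m^2\ge(\frac9{10})^4>\frac35$. Hence
\[
q:=(a\ot b)^{1/2}\,\max\bigl(m^2-\tfrac12,\tfrac1{10}\bigr)^{-1/2}
\in A\ot B
\]
satisfies $q^*(m^2-\frac12)_+q=a\ot b$. So $z:=d^{1/2}mrq$ has $zz^*\in D$
and $z^*z=a\ot b$. Finally, $\varphi(e)=\psi(f)=1$ forces
$\varphi(a)=\psi(b)=\frac1{10}$. Thus $(\varphi\ot\psi)(a\ot b)\ne0$, and
$a\ot b\notin I$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:tensor}}]
By symmetry we may assume that $A$ is strongly purely infinite. The
positive elementary tensors have the diagonalization property by Lemma
\ref{lem:tensordiag}, and they are filling by Lemma \ref{lem:tensorfill}.
Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAP}
C.~A. Akemann, J.~Anderson and G.~K. Pedersen,
\emph{Excising states of \cst-algebras},
Canad. J. Math. \textbf{38} (1986), 1239--1260.

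\bibitem{BK}
E.~Blanchard and E.~Kirchberg,
\emph{Non-simple purely infinite \cst-algebras: the Hausdorff case},
J. Funct. Anal. \textbf{207} (2004), 461--513.

\bibitem{BCS}
J.~Brown, L.~O. Clark and A.~Sierakowski,
\emph{Purely infinite \cst-algebras associated to \'etale groupoids},
arXiv:1403.4959.

\bibitem{KR}
E.~Kirchberg and M.~R{\o}rdam,
\emph{Infinite non-simple \cst-algebras: absorbing the Cuntz algebra
$\mathcal{O}_\infty$},
Adv. Math. \textbf{167} (2002), 195--264.

\bibitem{KS}
E.~Kirchberg and A.~Sierakowski,
\emph{Filling families and strong pure infiniteness},
arXiv:1503.08519, version dated April 24, 2016.

\bibitem{KScross}
E.~Kirchberg and A.~Sierakowski,
\emph{Strong pure infiniteness of crossed products},
arXiv:1312.5195.

\bibitem{KM1}
B.~K. Kwa\'sniewski and R.~Meyer,
\emph{Aperiodicity, topological freeness and pure outerness: from group
actions to Fell bundles},
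arXiv:1611.06954.

\bibitem{KM2}
B.~K. Kwa\'sniewski and R.~Meyer,
\emph{Ideal structure and pure infiniteness of inverse semigroup crossed
products},
arXiv:2112.07420.

\bibitem{OAI}
OpenAI,
\emph{Weak pure infiniteness and $\mathcal{O}_\infty$ absorption},
preprint, September 25, 2026, \url{https://github.com/openai/math}.

\end{thebibliography}

\end{document}
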